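\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Size dependence of nonlinear topological pumping of edge solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the length $L$ of a nonlinear Rice--Mele chain controls the adiabatic channels that carry edge solitons between its ends.
Simulations of five unit cells have shown that the right-to-left channel breaks at a nonlinear strength comparable to the hopping.
We prove that this critical strength is of order $L^{-1/2}$ whenever the amplitude $\Delta_0$ of the staggered potential is at least the mean hopping $J$.
The left-to-right channel stays open up to a strength independent of $L$, so arbitrarily weak nonlinearity makes a long chain single-channel.
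For weak dimerization the critical strength is asymptotic to $\sqrt3\,\pi J^2/(\Delta_0\sqrt L)$.
We also obtain the exact constant for even $L$ at the parameters simulated earlier, and we locate the point at which the broken channel ends.
\end{abstract}

\maketitle

\section{Introduction}

A slow cyclic modulation can move a filled band by a quantized distance~\cite{Thouless}, and it can carry an edge state across an open chain~\cite{Kraus,Longhi}.
With a Kerr nonlinearity the pumped object becomes a soliton~\cite{Jurgensen}.
Its adiabatic path may then stop at a fold of the nonlinear spectrum, known as a dead end~\cite{Tuloup}.

You, Xiao, Ke and Lee~\cite{You} studied edge solitons in a Rice--Mele (RM) chain with hoppings $J\mp\delta\cos\omega t$, staggered potential $\Delta_0\sin\omega t$ and attractive nonlinearity $g$.
For $L=5$ cells and $(J,\delta,\Delta_0)=(1,0.9,1)$, they found numerically that both edge-to-edge channels exist at small $g$ and that the right-to-left channel breaks at $g\approx1.2$.
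At larger $g$ they found hybridized pumping and self-trapping.
Later work has treated other nonlinearities~\cite{Wang} and nonlinear shortcuts to adiabaticity~\cite{Impens}.
We know of no formula for the threshold, and of no result on whether the dual-channel regime survives in long chains.

In this paper we show that the dual-channel regime is a finite-size effect.
For $\Delta_0\ge J$ and every $0<\delta<J$, the threshold $g_c(L)$ lies between two explicit multiples of $L^{-1/2}$ at large $L$.
In two cases we obtain matching constants:
\begin{equation}\label{main}
\lim_{L\to\infty}\sqrt L\,g_c(L)=
\begin{cases}
\sqrt3\,\pi J^2/\Delta_0, & \Delta_0\ge J,\ \delta\le J/3,\\[2pt]
19\pi/45, & (J,\delta,\Delta_0)=(1,0.9,1),\ L\text{ even}.
\end{cases}
\end{equation}
The mechanism is as follows.
The right edge state leaves its edge as a bright soliton of inverse width $k\propto g$.
The two ends of the chain steer it through its tails, against a lattice pinning of order $e^{-\pi^2/k}$.
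The steering is weakest one third of the way across, where the nearer end stops reflecting the tail.
There it is of order $e^{-4kL/3}$, and equating the two exponents gives the first line of Eq.~\eqref{main}.

Several ingredients have precedents.
The pinning is the Peierls--Nabarro barrier~\cite{Kivshar}, whose competition with a surface was studied in Ref.~\cite{Molina}.
Its exponent is known for the uniform lattice from exponential asymptotics~\cite{Oxtoby,Lustri}.
Jenkinson and Weinstein~\cite{JW} proved an exponential upper bound by a Fourier method, which we adapt to two bands.
Showing that a splitting constant is nonzero from the signs in a convolution equation is an idea from the theory of separatrix splitting; see Ref.~\cite{GS}.
Edge solitons were described by stable manifolds in Ref.~\cite{Ma}, and the mass coordinate behind Appendix~\ref{appA} appears in Ref.~\cite{BL}.

Section~\ref{model} defines the channels and states four lemmas.
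Section~\ref{channels} derives the thresholds from them, and Sec.~\ref{concl} discusses their scope.
The appendices prove Lemmas~\ref{class}--\ref{walls}.
No numerical simulation is used.

\section{Model and method}\label{model}

\subsection{Stationary states and channels}

We use the Gross--Pitaevskii equation of Ref.~\cite{You}, $i\dot\psi=H\psi-g|\psi|^2\psi$ with $\|\psi\|=1$, on $2L$ sites.
Fix $0<\delta<J$ and $\Delta_0>0$, and put
\[
\theta=\omega t,\qquad v=J-\delta\cos\theta,\qquad w=J+\delta\cos\theta,\qquad m=\Delta_0\sin\theta .
\]
A stationary state with eigenvalue $\lambda$ is an eigenvector of the Jacobi matrix $H-g|\psi|^2$, so it can be taken real.
We identify $\psi$ with $-\psi$.
In the variables $\sqrt g\,\psi_{2n-1}=(-1)^{n-1}a_n$ and $\sqrt g\,\psi_{2n}=(-1)^nb_n$, it satisfies
\begin{equation}\label{stat}
(\lambda+m)a_n+a_n^3=vb_n-wb_{n-1},\qquad
(\lambda-m)b_n+b_n^3=va_n-wa_{n+1},
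\end{equation}
with $b_0=a_{L+1}=0$.
We keep this sign gauge and write Eq.~\eqref{stat} as $(H-\lambda)u=u^3$, where $u=(a,b)$ and $\|u\|^2=g$.
The mirror $a_n\leftrightarrow b_{L+1-n}$ exchanges $\theta$ and $2\pi-\theta$.

We follow the states over the window $I=[\pi/4,7\pi/4]$, which contains the whole passage between the edges.
The omitted part of the cycle contains the crossing of the two edge levels.
Their splitting is exponentially small in $L$, and this crossing must be passed diabatically even at $g=0$.

The eigenvalues $E_1<\dots<E_{2L}$ of $H$ are $\pm\sqrt{m^2+s^2}$, where $s$ runs over the singular values of $b\mapsto(vb_n-wb_{n-1})$.
These obey $s\ge v-w$.
The $s^2$ are the eigenvalues of a negative rank-one perturbation of the Dirichlet matrix with spectrum $v^2+w^2-2vw\cos[j\pi/(L+1)]$.
Hence, on $I$,
\begin{equation}\label{lin}
E_*\le E_{L+1}\le E_0+O(L^{-2}),\qquad E_{L+2}>E_0,
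\end{equation}
where $E_0=\sqrt{m^2+(v-w)^2}$ is the bottom of the upper band and $E_*=\min(\Delta_0/\sqrt2,\,2\delta)$.
If $v\ge w$, then $E_{L+1}\ge E_0$.
If $v<w$, the trial vector $b_n=(w/v)^n$ gives $E_{L+1}\to|m|$ as $L\to\infty$.

We call a state \emph{lower} or \emph{upper} if $\lambda$ is the $L$th or the $(L+1)$th eigenvalue of $H-u^2$.
These eigenvalues are simple, so the label is constant along continuous families.
At $g=0$ the lower states form the left-to-right channel and the upper states form the right-to-left channel.

A state is \emph{regular} if the quadratic form of $\cL=H-\lambda-3u^2$ on $\psi^\perp$ is nondegenerate.
Equivalently, the Jacobian of the stationary equations together with the normalization is invertible, which excludes folds and bifurcations.
The number of negative directions of the form is the \emph{index} of the state.
A channel is \emph{open} if there is a continuous family of regular states of its type on $I$.
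We define
\[
g_c(L)=\inf\{g>0:\text{the right-to-left channel is not open}\}.
\]

\begin{lemma}\label{gap}
(a) Let $G$ be the distance from $\lambda$ to the next higher eigenvalue of $H-u^2$.
If $2\sum_ju_j^2h_j^2<G$ for all unit vectors $h\perp\psi$, the state is regular.
An upper state then has index $L$.

(b) Suppose that all states of one type are regular for $\theta$ in a closed interval and all strengths in $[0,g]$.
Then there is exactly one such state at each of these parameters, and it depends analytically on them.
\end{lemma}

\begin{proof}
(a) The space $\psi^\perp$ is the sum of the negative and positive spectral subspaces of $H-u^2-\lambda$.
The form is negative definite on the first and positive definite on the second.
(b) The states form a compact set which, by the implicit function theorem, is a covering of the parameter rectangle.
It has one sheet at $g=0$.
\end{proof}

\subsection{Upper states in long chains}

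By the mirror symmetry it suffices to treat $\theta\in[\pi/4,\pi]$, where $m\ge0$.
We consider sequences of upper states with $L\to\infty$, $g\to0$ and $\theta\to\theta_\infty$, and pass to subsequences freely.
The symbols $o$, $O$, $\lesssim$ and $\asymp$ refer to such sequences.
Uniform statements follow by contradiction.

Since $\lambda\ge E_*-g>0$, the $a$-block of $H-u^2-\lambda$ is negative definite.
For an upper state, its Schur complement is therefore positive semidefinite with null vector $b$.
The nearest-neighbor entries of that complement are negative, so we may take all $b_n>0$ by the Perron--Frobenius theorem.

The first equation in \eqref{stat} determines $a_n$ as an analytic function of $vb_n-wb_{n-1}$.
With $\nabla^2b_n=b_{n+1}-2b_n+b_{n-1}$, the second becomes
\begin{equation}\label{scalar}
\nabla^2b_n=\nu b_n-\mathcal C_n(b),\qquad
\nu=\frac{E_0^2-\lambda^2}{vw},\qquad
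\mathcal C_n=\frac{(m+\lambda)b_n^3+va_n^3-wa_{n+1}^3}{vw},
\end{equation}
with boundary conditions $b_0=0$ and $vb_{L+1}=wb_L$.
For small, slowly varying $b$ and $\lambda\to E_0$, we have $a\simeq\alpha b$ and $\mathcal C\simeq\Gamma b^3$, where
$\alpha=(v-w)/(m+E_0)$ and $\Gamma=(m+E_0)(1+\alpha^4)/(vw)$.

When $\nu>0$, define $k>0$ by $\nu=2\cosh k-2$ and put $\phi_n=\sqrt\Gamma\,b_n/k$.
In the variable $x=kn$, the limit of Eq.~\eqref{scalar} is $\phi''=\phi-\phi^3$.
Its soliton $R(x)=\sqrt2\sech x$ has $\|u\|^2\simeq k/\kappa$, where
\begin{equation}\label{kappa}
\kappa(\theta)=\frac{\Gamma}{4(1+\alpha^2)}=\frac{E_0^2+m^2}{4E_0vw},\qquad
\kappa(\pi/2)=\frac{\Delta_0}{2J^2},\qquad \kappa(\pi)=\frac{\delta}{2(J^2-\delta^2)} .
\end{equation}

Fix a small constant $\tau>0$.
Wherever $\phi_n$ and $\phi_{n\pm1}$ are at most $3\tau$, the cubic term in $\nabla^2\phi_n$ is $O(k^2\tau^2)(3\phi_n+\nabla^2\phi_n)$.
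There we have
\begin{equation}\label{conv}
\tfrac12k^2\phi_n\le\nabla^2\phi_n\le Ck^2\phi_n .
\end{equation}
Let $n_*$ be the first point at which the linear interpolation of $\phi$ reaches $\tau$, or $n_*=L$ if there is none.
The number $d=L-n_*$ measures the distance of the state from the right edge.
By Eq.~\eqref{conv}, $\phi$ increases strictly through $n_*$, so $d$ depends continuously on the state.

\begin{lemma}\label{class}
Let $\beta=\max b_n$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(i)] $\nu>0$ and $\beta^2=o(\nu)$. This case always holds if $\theta_\infty<\pi/2$, and never if $\theta\ge\pi/2$.
\item[(ii)] $\beta^2+|\nu|=O(L^{-2})$. Then $g=O(1/L)$.
\item[(iii)] $k\to0$, $kn_*\to\infty$, $kd=O(1)$, and $\phi$ tends to a piece of $R$. Then $\theta_\infty=\pi/2$ and $g\lesssim k$.
\item[(iv)] $k\to0$, $kn_*\to\infty$, $kd\to\infty$, and around $n_*$ the profile $\phi$ tends to a translate of $R$, locally in $C^1$. Then $k\le(1+o(1))\kappa g$.
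\end{itemize}
In cases (i)--(iii) the states are eventually regular.
\end{lemma}

\subsection{Forces on a detached soliton}

Only case (iv) can break the channel.
In that case, choose a cell $n_0$ on the left flank of the soliton and write $\phi_{n_0}=R(-\xi)$, with $\xi$ in a compact subset of $(0,\infty)$.
Let $n_1\le L$ be the last cell of the descent that follows the soliton.
Put $x_1=k(n_1-n_0)$ and $x_2=kn_0$.

We compare the state with solutions of a problem on the infinite lattice with three point sources,
\begin{equation}\label{pin}
\frac{\nu\phi_n-\nabla^2\phi_n}{k^2}-\frac{\sqrt\Gamma}{k^3}\,\mathcal C_n\!\left(\frac{k\phi}{\sqrt\Gamma}\right)
=\frac{f\delta_{n,n_0}+\sigma_1\delta_{n,n_1}+\sigma_2\delta_{n,0}}{k},
\qquad \phi_{n_0}=R(-\xi).
\end{equation}
The unknowns are $\phi$ and $f$.
We use the norm $\|\phi\|_1^2=k\sum_n[\phi_n^2+k^{-2}(\phi_{n+1}-\phi_n)^2]$, whose dual norm keeps the point sources bounded.
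For $f=\sigma=0$, the profile $R(k(n-n_0)-\xi)$ solves Eq.~\eqref{pin} up to $o(1)$.

The linearization at this profile has a uniformly bounded inverse.
Otherwise, normalized approximate null vectors would have a weak limit $h\in H^1(\mathbb R)$, nonzero because $R$ decays.
This limit would vanish at the pin and solve $h''=h-3R^2h$ on each side of it.
On each side it would be a multiple of $R'$, which is impossible because $R'(-\xi)\ne0$.

The implicit function theorem thus gives a unique solution near $R$.
It is analytic and bounded in $(\xi,\ln k,\theta,\sigma)$ on complex neighborhoods of fixed size.
Put $F=f\,\partial_\xi[R(-\xi)]$, and let $F_0(\xi,k,\theta)$ be its value at $\sigma=0$.
The function $F_0$ describes the lattice pinning.
We write $\cP=e^{-(1-\eta')\pi^2/k}$, where $\eta'>0$ is an arbitrarily small constant.

\begin{lemma}\label{PN}
For small $k$ there are a profile $\Psi=(\Psi_A,\Psi_B)$ on $\mathbb R$, with $\sqrt\Gamma\,\Psi_B(x/k)/k\to R(x)$ in $C^2$, and a complex number $\Theta=O(1)$ with the following properties.
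The solution of Eq.~\eqref{pin} at $\sigma=0$ is $u_n=\Psi(n-X)+O(e^{-\pi^2/2k})$, where $\partial_\xi X=(1+o(1))/k$.
Moreover,
\begin{equation}\label{PNeq}
F_0=O(k^{-4}e^{-\pi^2/k}),\qquad
\partial_\xi F_0=C_1k^{-5}e^{-\pi^2/k}\big[\operatorname{Re}(\Theta e^{-2\pi iX})+o(1)\big],
\end{equation}
with $C_1\asymp1$ positive.
Each derivative of $F_0$ in $(\xi,\ln k,\theta)$ is $O(\cP)$.

(a) If $\Delta_0\ge J$, then $\Theta$ has a positive limit as $(k,\theta)\to(0,\pi/2)$.

(b) If $\delta\ge3J/4$ and $\theta=\pi$, one can take $\Psi_A(x)=\Psi_B(-x)$, and $\Theta$ then has a positive limit.
\end{lemma}

The sources $\sigma_1$ and $\sigma_2$ represent the two ends.
When $n_1=L$, the boundary conditions and $\|u\|^2=g$ are three equations for $(\sigma_1,\sigma_2,k)$.
Where they can be solved locally, $F$ becomes a function of $(\xi,\theta)$ whose zeros are the stationary states.
We denote its partial derivatives by $S$ and $F_\theta$, and call $S$ the stiffness.

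Let $p_1$ and $p_2$ be the values at $n_1$ and $0$ of the solution with $\sigma=0$.
Appendix~\ref{appC} shows that
\begin{equation}\label{tails}
p_1=(2\sqrt2+o(1))\,e^{\xi-x_1},\qquad p_2=(2\sqrt2+o(1))\,e^{-\xi-x_2}.
\end{equation}
We measure errors against $Z=p_1^4+p_2^2+k^{-5}e^{-\pi^2/k}$.

\begin{lemma}\label{walls}
Consider case (iv). If $n_1=L$, then $k=(1+o(1))\kappa g$.

(a) Suppose that $\min(x_1,x_2)\le c\pi^2/k$ for a constant $c<1/2$.
Then $n_1=L$ and
\begin{equation}\label{stiff}
S=8p_2^2+\tfrac14p_1^4+\partial_\xi F_0+o(Z).
\end{equation}
If also $\theta_\infty>\pi/2$, then $p_1\asymp p_2$.

(b) If, in (a), $\theta_\infty=\pi/2$ and $Z=o(p_1^2)$, then $kF_\theta=(2\delta/J+o(1))p_1^2$.
Moreover, $\partial_\xi\ln k=O(\sqrt Z)$ and $\partial_\theta\ln k=O(1)$.

(c) Suppose that $n_1=L$, $\theta_\infty>\pi/2$ and $x_1,x_2=O(1/k)$.
Then $\sigma=O(p_1+p_2)$ and $S=\partial_\xi F_0+O(p_1^2+p_2^2)+o(e^{-\pi^2/k})$.

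In (a) and (c) the three equations have an invertible Jacobian, and the state is regular if $S\neq0$.
Its index is at least $L+1$ if $S<0$.
\end{lemma}

\section{Pumping channels of edge solitons}\label{channels}

Section~\ref{dual} gives the range of $g$ in which both channels are open.
Section~\ref{single} shows that the right-to-left channel reaches a dead end near a quarter cycle.
Section~\ref{even} treats a second obstruction, at half a cycle, in strongly dimerized chains.

\subsection{Dual-channel topological pumping}\label{dual}

\begin{theorem}\label{T1}
For every $L$ and every $0\le g<\frac{32}{25}E_*$, the left-to-right channel is open.
\end{theorem}

\begin{proof}
Let $\rho=\max_j\psi_j^2$.
For a lower state, $G\ge2E_*-g\rho$.
Every unit vector $h\perp\psi$ obeys $\sum\psi_j^2h_j^2\le\rho$.
It also obeys $h_j^2\le1-\psi_j^2$, which improves this bound to $2\rho(1-\rho)$ when $\rho\ge1/2$.
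Now $3\rho\le25/16$ for $\rho\le1/2$, and $\rho+4\rho(1-\rho)\le25/16$ for all $\rho$.
Hence Lemma~\ref{gap} applies.
\end{proof}

At the ends of $I$ the two edge levels are isolated uniformly in large $L$.
For small $g$, the lower and upper states there are therefore within $O(g)$ of the linear edge states.
An open channel thus does connect the two edges.

\begin{theorem}\label{T2}
Let $K=\max\big\{\tfrac{2}{\sqrt3}\kappa(\pi/2),\ \max_{\pi/2\le\theta\le\pi}\kappa(\theta)\big\}$ and $0<\eta<1$.
For large $L$ and $g\le(1-\eta)\pi/(K\sqrt L)$, there is exactly one upper state at each $\theta\in I$, and it is regular.
In particular, $\liminf\sqrt L\,g_c(L)\ge\pi/K$.
\end{theorem}

\begin{proof}
By Lemma~\ref{gap}(b), it suffices to exclude a sequence of irregular upper states in this range.
By Lemma~\ref{class}, such a sequence is in case (iv), with $\theta_\infty\ge\pi/2$ and
\[
kL\le(1-\eta+o(1))^2\,\frac{\kappa(\theta_\infty)^2}{K^2}\,\frac{\pi^2}{k}.
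\]
Since $\min(x_1,x_2)\le kL/2$, Lemma~\ref{walls}(a) applies, and $p_1p_2\asymp e^{-kL}$.

If $\theta_\infty>\pi/2$, then $p_2^2\asymp e^{-kL}$ and $\kappa(\theta_\infty)\le K$.
If $\theta_\infty=\pi/2$, then
\[
p_2^2+p_1^4\ge(p_1p_2)^{4/3}\asymp e^{-4kL/3}
\]
and $\kappa(\theta_\infty)^2\le3K^2/4$.
In both cases $p_2^2+p_1^4\gg k^{-5}e^{-\pi^2/k}$.
Equation~\eqref{stiff} gives $S>0$, so the states are regular, a contradiction.
\end{proof}

\subsection{Single-channel topological pumping}\label{single}

The term $p_1^4$ in Eq.~\eqref{stiff} falls to the level of the pinning when $4kd\simeq\pi^2/k$.
Near $\theta=\pi/2$ this happens at the distance
\[
d_*=\frac{\pi^2}{4k_0^2}=\frac{\pi^2J^4}{\Delta_0^2g^2},\qquad k_0=\kappa(\pi/2)\,g .
\]
If $L>3d_*$, the term $p_2^2$ from the far end is smaller still.

\begin{theorem}\label{T3}
Let $\Delta_0\ge J$ and $0<\eta<1/2$.
There is $g_0>0$, independent of $L$, such that for
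\[
(1+\eta)\frac{\sqrt3\,\pi J^2}{\Delta_0\sqrt L}\le g\le g_0
\]
no continuous family of upper states on $I$ exists, regular or not.
The family starting at $\theta=\pi/4$ continues through regular states until $d=(1-\eta)d_*$.
No continuation with increasing $\theta$ reaches $d=(1+2\eta)d_*$ or $\theta=\pi/2+\eta$.
\end{theorem}

\begin{proof}
Consider a sequence with $g\to0$.
The hypothesis reads $L\ge3(1+\eta)^2d_*$, so case (ii) of Lemma~\ref{class} does not occur.
At $\theta=\pi/4$ we have $d=0$, and the upper state is unique by Lemmas~\ref{gap} and~\ref{class}.
Fix $\theta_1\in(\pi/2,\pi/2+\eta)$ such that $\kappa\le1.1\,\kappa(\pi/2)$ on $[\pi/2,\theta_1]$.
Put $d_-=(1+\eta)d_*$ and $d_+=d_-+1/k_0$.

First take any states with $\theta\le\theta_1$ and $d\le d_+$.
In cases (i) and (iii) they are regular and $\theta_\infty\le\pi/2$.
In case (iv), $kx_1\le(1.21\cdot1.5/4+o(1))\pi^2$, so Lemma~\ref{walls}(a) applies.
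Then $x_2-x_1\ge kL/3-O(1)\to\infty$, and so $p_2=o(p_1)$.
This forces $\theta_\infty=\pi/2$ and $k=(1+o(1))k_0$.
If $d\le(1-\eta)d_*$, then $p_1^4$ dominates the pinning and $S>0$.

It follows that no state at $\theta_1$ has $d\le d_+$.
By compactness and the implicit function theorem, the family continues regularly until $d=(1-\eta)d_*$.
Any continuation that reaches $\theta_1$ or $d=(1+2\eta)d_*$ must first cross $[d_-,d_+]$ with $\theta<\theta_1$.
We now exclude such a crossing.

The states on the crossing are in case (iv), since case (iii) would give $kd\gtrsim1/g\to\infty$.
Use the same pin $n_0=\lfloor L-d_+\rfloor$ for all of them.
Then $\xi$ changes by $1+o(1)$ during the crossing.
We have $4x_1=(1+\eta+o(1))\pi^2/k$ and $x_2\ge2x_1-O(1)$.
Hence
\[
Z=(1+o(1))k^{-5}e^{-\pi^2/k},\qquad S=\partial_\xi F_0+o(Z),\qquad Z/p_1^2\le e^{-\pi^2/5k}.
\]
By Lemma~\ref{walls}(b), $F_\theta>0$.
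Near each state, the solutions therefore form a graph $\theta=\vartheta(\xi)$ with $\vartheta'=-S/F_\theta$.
The continuous function $\xi(\theta)$ is thus locally injective, and hence monotone.
So $S$ cannot change sign during the crossing.

On the other hand, Lemma~\ref{walls}(b) shows that $\theta$ and $\ln k$ vary by only $O(e^{-\pi^2/5k})$.
Freezing them changes $\partial_\xi F_0$ by $O(\cP e^{-\pi^2/5k})=o(Z)$.
At frozen parameters $X$ runs through $\asymp1/k$ cells, and $\Theta$ is bounded away from zero by Lemma~\ref{PN}(a).
Equation~\eqref{PNeq} then shows that $S$ takes both signs, a contradiction.
\end{proof}

Theorems~\ref{T1} and~\ref{T3} show that, at each fixed small $g>0$, only the left-to-right channel remains in all sufficiently long chains.
Theorems~\ref{T2} and~\ref{T3} give
\begin{equation}\label{bracket}
\frac\pi K\le\liminf_{L\to\infty}\sqrt L\,g_c(L)\le\limsup_{L\to\infty}\sqrt L\,g_c(L)\le\frac{\sqrt3\,\pi J^2}{\Delta_0}
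\qquad(\Delta_0\ge J).
\end{equation}
The two sides agree whenever $\kappa\le\frac2{\sqrt3}\kappa(\pi/2)$ on $[\pi/2,\pi]$.
For $\delta\le J/3$ we have $\kappa\le E_0/(2vw)\le\frac98\kappa(\pi/2)$, which proves the first line of Eq.~\eqref{main}.

\subsection{Strongly dimerized chains}\label{even}

For strong dimerization the soliton is narrow at half a cycle.
In a chain of even length, symmetry places it on a weak bond at that moment, where the pinning energy is maximal.

\begin{theorem}\label{T4}
If $\delta\ge3J/4$, then $\limsup\sqrt L\,g_c(L)\le2\pi(J^2-\delta^2)/\delta$ along even $L$.
If also $K=\kappa(\pi)$, this value is the limit along even $L$.
\end{theorem}

\begin{proof}
Suppose that the channel is open at $g=(1+\eta)\pi/(\kappa(\pi)\sqrt L)$, with $0<\eta<1/2$, for a sequence of even $L$.
The mirror image of the family is another regular family.
The two agree at $\theta=\pi/4$, where the upper state is unique, so by regularity they agree everywhere.
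The state at $\theta=\pi$ is therefore mirror symmetric up to sign.
It is in case (iv), and the sign is positive because $\alpha=1$.

Suppose that $n_1<L$.
By Eq.~\eqref{conv} and $b_{L+1}<b_L$, the profile rises to $\tau$ again after $n_1$.
Its limit there is a second copy of $R$.
This copy is complete, because the limiting boundary condition at $\theta=\pi$ is Dirichlet and $R$ has no zeros.
Then $k\le(\frac12+o(1))\kappa g$, so Lemma~\ref{walls}(a) applies and gives $n_1=L$, a contradiction.

Thus $n_1=L$ and $kL=((1+\eta)^2+o(1))\pi^2/k$.
By symmetry, $p_1^2\asymp p_2^2\asymp e^{-kL}$.
Lemmas~\ref{PN} and~\ref{walls}(c) show that the state equals $\Psi(n-X)$ up to exponentially small errors.
Comparing $a_n=b_{L+1-n}$ with $\Psi_A(x)=\Psi_B(-x)$ on a flank, where the slope is $\asymp k^2$, gives $X=(L+1)/2+o(1)$.

Hence $e^{-2\pi iX}\to-1$, and $S<0$ by Lemmas~\ref{PN}(b) and~\ref{walls}(c).
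The index is then at least $L+1$.
But it equals $L$ at $\theta=\pi/4$ and is constant along a regular family.
This contradiction proves the upper bound, and Theorem~\ref{T2} gives the last claim.
\end{proof}

For the parameters of Ref.~\cite{You}, with $c=\cos^2\theta$,
\[
\kappa=\frac{2+1.24c}{4(1-0.81c)\sqrt{1+2.24c}},\qquad
\frac{d\ln\kappa}{dc}\ge\frac{1.24}{3.24}+0.81-1.12>0 .
\]
So $K=\kappa(\pi)=45/19$, which proves the second line of Eq.~\eqref{main}.

\section{Conclusion}\label{concl}

For $\Delta_0\ge J$, the boundary between dual-channel and single-channel pumping moves to zero as $L^{-1/2}$.
In a long, weakly nonlinear chain the right-to-left channel stops near a quarter cycle.
It does so about $\pi^2J^4/(\Delta_0g)^2$ cells from its starting edge, however long the chain is.
The left-to-right channel remains open at all lengths.

These theorems concern branches of instantaneous stationary states, which is the criterion used to locate the threshold in Ref.~\cite{You}.
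They do not give the fidelity at finite driving speed, and they do not exclude oscillatory instabilities along an open channel.
The threshold laws are asymptotic and do not determine the value at $L=5$.
For odd $L$ at the parameters of Ref.~\cite{You}, we have only the bounds~\eqref{bracket}, with constants $19\pi/45$ and $\sqrt3\pi$.

\appendix

\section{Proof of Lemma~\ref{class}}\label{appA}

\emph{A continuum identity.}
Let $\phi''=\mu\phi-\gamma\phi^3$, with $\phi>0$ inside an interval.
At the left end, either $\phi=0$, or the end is $-\infty$ and $\phi$ is a piece of $R$.
At the right end $\phi$ obeys a Robin or Dirichlet condition.
Suppose that $h$ obeys the same conditions (decay, in the case of $-\infty$) and that
\[
h''=\mu h-3\gamma\phi^2h+\dot\mu\phi,\qquad \int\phi h=0 .
\]
We claim that $h=0$ and $\dot\mu=0$.

Put $\rho=\phi^2$ and $s=\phi'/\phi$.
The first integral $P=\phi'^2-\mu\rho+\gamma\rho^2/2$ is nonnegative, as one sees at the left end.
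Its variation $\dot P$ along $(h,\dot\mu)$ is constant.
Define
\[
Y=\frac2\rho\int^x\phi h,\qquad z=\rho Y'=2\phi h-\rho'Y,\qquad \chi=\frac{z'}\rho=2(h/\phi)'-2s'Y,
\]
with the integral taken from the left end.
Here $z$ is the variation of the density at fixed enclosed mass.
Varying and differentiating the identity $s'=-\gamma\rho/2-P/\rho$ gives $\rho\chi'=4PY'-2\dot P$.
Therefore
\begin{equation}\label{ident}
(z\chi+2\dot PY)'=\rho\chi^2+4PY'^2 .
\end{equation}

The quantity $z\chi+2\dot PY$ vanishes at both ends.
At distance $x$ from a Dirichlet end, $Y=O(x)$, $z=O(x^2)$ and $\chi=O(1/x)$.
At a Robin end, $Y=\chi=0$.
At $-\infty$ we have $\dot P=0$, and $z$ decays exponentially while $\chi$ grows at most polynomially.
So Eq.~\eqref{ident} gives $\chi=0$.
It follows in turn that $z=0$, $Y=0$, $h=0$ and $\dot\mu=0$.

\emph{The four cases.}
We have $|a_n|\lesssim\beta\le\sqrt g$.
In case (i), Eq.~\eqref{lin} gives $G\gtrsim\nu\gg\beta^2$, so Lemma~\ref{gap}(a) applies.
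If $\theta_\infty<\pi/2$, then $\lambda\le m+o(1)$, so $\nu\gtrsim1$ and case (i) holds.
If $\theta\ge\pi/2$, then $\lambda\ge E_0-C\beta^2$, which excludes it.

Otherwise we may assume $-CL^{-2}\le\nu\le C\beta^2$.
In each rescaling below, Eq.~\eqref{scalar} bounds the second differences, so a subsequence converges locally in $C^1$.
Suppose that $\beta^2\gg|\nu|+L^{-2}$.
Rescaling by $\beta$ around a maximum would give a nonzero, nonnegative solution of $\phi''=-\Gamma\phi^3$ on a half-line.
No such solution exists, so $\beta^2\lesssim|\nu|+L^{-2}$.

If $\nu L^2$ is bounded, we are in case (ii), and $g\lesssim L\beta^2\lesssim1/L$.
An irregular state has a nonzero variation with $\cL\dot u=\dot\lambda u$ and $\dot u\perp u$.
Normalize it by $\max(\|\dot b\|_\infty/\beta,\,L^2|\dot\nu|)=1$.
In the variable $x=n/L$, the triple $(b/\beta,\dot b/\beta,L^2\dot\nu)$ converges to a triple $(\phi,h,\dot\mu)$ as above.
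The convergence is uniform, so $(h,\dot\mu)\ne0$, a contradiction.

If $\nu L^2\to\infty$, then $\beta\asymp k$.
We must have $kn_*\to\infty$, because a nonzero solution of $\phi''=\phi-\phi^3$ that starts from zero changes sign within a finite distance.
The limit around $n_*$ is nonzero and is at most $\tau$ on a left half-line, so it is a translate of $R$.
If $kd\to\infty$, we are in case (iv), and Fatou's lemma gives the bound on $k$.

If $kd$ is bounded, we are in case (iii).
The Robin coefficient $(w-v)/(vk)$ stays bounded because $R>0$, so $\theta_\infty=\pi/2$.
For $n\le n_*$, Eq.~\eqref{conv} gives $\phi_n\lesssim e^{-k(n_*-n)/2}$, and hence $g\lesssim k$.
Normalize a null variation by $\max(\|\dot b\|_\infty/k,\,|\dot\nu|/k^2)=1$.
For $n\le n_*$, it solves an $O(\tau^2)$ perturbation of the free Dirichlet problem, with source $O(\phi)$.
So $\dot b/k$ obeys the same exponential bound.
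The normalization and the orthogonality therefore pass to the limit, which again contradicts the claim. \qed

\section{Proof of Lemma~\ref{PN}}\label{appB}

\emph{A band-limited soliton.}
With $\hat\Psi(q)=\int\Psi e^{-iqx}dx$, the symbol of $H$ is
\[
H(q)=\begin{pmatrix}-m&D\\ \bar D&m\end{pmatrix},\qquad D=v-we^{-iq}.
\]
Its eigenvalues are $\pm E(q)$.
Take unit eigenvectors $\mathbf e_+\propto(D,E+m)$ and $\mathbf e_-\propto(E+m,-\bar D)$.
We use only that they are smooth, for $\theta$ in a neighborhood of $[\pi/4,\pi]$, and that $\mathbf e_\pm(-q)=\overline{\mathbf e_\pm(q)}$.

Let $\Pi$ project onto $|q|\le\pi$, and put $c_0^2=(1+\alpha^2)/\Gamma$.
We construct a real solution of $(H-\lambda)\Psi=\Pi\Psi^3$, with $\Psi=\Pi\Psi$, such that
\begin{equation}\label{Fb}
\big|\hat\Psi(q)-c_0\mathbf e_+(q)\hat R(q/k)\big|\lesssim(k+|q|)^{3/2}e^{-\pi|q|/2k},\qquad |q|\le\pi .
\end{equation}
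Here $\hat R(Q)=\sqrt2\pi\sech(\pi Q/2)$.

Put $Q=q/k$, and write $\hat\Psi=c_0[\mathbf e_+(\hat R+h)+\mathbf e_-h_-]$ on the zone $|Q|\le\pi/k$.
The upper-band vertex is
\[
V=\sum_{j=A,B}\mathbf e_{+j}(-q)\,\mathbf e_{+j}(q_1)\,\mathbf e_{+j}(q_2)\,\mathbf e_{+j}(q_3),\qquad q=q_1+q_2+q_3 .
\]
Its linear terms cancel, so $V=V_0+O(\sum q_i^2)$, where $c_0^2V_0=vw/(2E_0)$.
Also $c_0^2V_0k^2/(E-\lambda)=(1+O(k^2+q^2))/(1+Q^2)$.
The equations therefore take the form
\begin{equation}\label{fix}
(1-\mathcal K)h=\mathcal G(h,h_-),\qquad h_-=\mathcal G_-(h,h_-),\qquad
\mathcal Kh=\frac{1}{1+Q^2}\Big(\frac{3Q}{\sinh(\pi Q/2)}*h\Big).
\end{equation}
The term $\mathcal G$ collects the errors in the vertex and the symbol, the cutoff errors, the terms containing $h_-$, and the terms nonlinear in $h$.
The term $\mathcal G_-$ is $k^2$ times a triple convolution with bounded vertices.
We set both to zero outside the zone and solve for $h$ on all of $\mathbb R$.

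Let $\langle Q\rangle=1+|Q|$, $\Omega_s=\langle Q\rangle^se^{-\pi|Q|/2}$ and $\Omega_s^\Lambda=\Omega_se^{\Lambda k|Q|}$.
Here $\Lambda$ is a large constant and $\Lambda k\le1$.
For $s,t\ge0$, splitting the integrals at $0$ and $Q$ gives
\begin{equation}\label{cv}
\Omega^\Lambda_s*\Omega^\Lambda_t\lesssim\Omega^\Lambda_{s+t+1},\qquad
\Omega_s*\Omega^\Lambda_t\lesssim\min\{\langle Q\rangle,(\Lambda k)^{-1}\}^{s+1}\,\Omega^\Lambda_t,
\end{equation}
with constants independent of $\Lambda$.
If the factor $\Omega_s^\Lambda$ is restricted to the outside of the zone, the first convolution is, inside the zone,
$\lesssim e^{-c(\pi/k-|Q|)}\Omega_s^\Lambda\lesssim k^2\langle Q\rangle^2\Omega_s^\Lambda$.

Use the norm $\sup|h|/(k^{3/2}\Omega^\Lambda_{3/2})$.
These estimates give the following bounds for the terms of $\mathcal G$ and $\mathcal G_-$.
\begin{itemize}
\item The terms independent of $(h,h_-)$ are $O(k^2\Omega_2)$. Their norm is $O(\Lambda^{-1/2})$.
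\item The linear terms have operator norm $O(\Lambda^{-2})$, except that $h_-\mapsto\mathcal G$ has norm $O(1)$.
\item The quadratic and cubic terms are bounded uniformly in $\Lambda$, because $k\langle Q\rangle\lesssim1$ on the zone.
\end{itemize}

The operator $(1+Q^2)(1-\mathcal K)$ is the Fourier transform of $-\partial_x^2+1-3R^2$, whose kernel is spanned by $R'$.
Add a term $\mu\,iQ\hat R/(1+Q^2)$ to $\mathcal G$, and require $h\perp Q\hat R$.
The linear problem then has a unique solution, with $\mu$, $\|h\|_{L^2}$ and hence $\|h\|_\infty$ controlled by the data.
As $|Q|\to\infty$, uniformly in $\Lambda k\le1$,
\[
\frac{\mathcal K\Omega^\Lambda_{3/2}}{\Omega^\Lambda_{3/2}}\le6\int_0^1t(1-t)^{3/2}dt+o(1)=\frac{24}{35}+o(1).
\]
Outside a fixed interval, $\mathcal K$ is therefore a contraction both in $L^\infty$ and in the weighted norm.
So the inverse is uniformly bounded in the weighted norm.

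Give $h_-$ a large fixed weight in the product norm, and then fix $\Lambda$ large.
Equation~\eqref{fix} is now a contraction on a ball of radius $O(\Lambda^{-1/2})$.
Pair the resulting equation for $\Psi$ with $\Psi'$.
Translation invariance makes all terms vanish except a nonzero multiple of $\mu$, so $\mu=0$.
This proves Eq.~\eqref{Fb}, which implies the stated convergence to $R$.

\emph{The pinning force.}
Let $u^X_n=\Psi(n-X)$.
Its residual $\mathcal R=(H-\lambda)u^X-(u^X)^3$ consists of samples of $-(1-\Pi)\Psi^3$.
The transform of this function is supported in $\pi\le|q|\le3\pi$ and is $O(e^{-\pi|q|/2k})$.
The resolvent $(H(q)-\lambda)^{-1}$ is $O(1)$ for $\pi\le|q|\le3\pi/2$ and $O(k^{-2})$ everywhere.
With $z_1=-(H-\lambda)^{-1}\mathcal R$ and $\epsilon=\sqrt k\,e^{-\pi^2/2k}$, we obtain
\[
\|\mathcal R\|+\|\partial_X\mathcal R\|+\|z_1\|\lesssim\epsilon,\qquad \|z_1\|_\infty\lesssim\sqrt k\,\epsilon .
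\]

We seek an exact solution $u^X+z$ with an unscaled source $\tilde f$ at the pin, where $z=z_1+z_2$ vanishes at the pin.
With $\cL$ evaluated at $u^X$, the equation is
\[
\cL z_2-\tilde f\delta_{\rm pin}=3(u^X)^2z_1+3u^Xz^2+z^3 .
\]
The uniform inverse for Eq.~\eqref{pin} bounds $\|z_2\|$ by $Ck^{-2}$ times the norm of the right side, plus $Ck^{-1/2}\|z_1\|_\infty$.
Since $u^X=O(k)$, a contraction gives $\|z\|\lesssim\epsilon$.
By local uniqueness this is the solution of Eq.~\eqref{pin} at $\sigma=0$, with $X$ fixed by $\sqrt\Gamma\,\Psi_B(n_0-X)=kR(-\xi)$.

Pair the exact equation with $\partial_Xu^X$, and use $\cL\partial_Xu^X=\partial_X\mathcal R$.
This gives
\[
\tilde f\,\partial_Xb^X_{n_0}=W'(X)+O(\epsilon^2),\qquad
W=\tfrac12\langle u^X,(H-\lambda)u^X\rangle-\tfrac14\sum_j(u_j^X)^4 .
\]
The estimates remain valid for $|\operatorname{Im}X|\le1$, so this relation may be differentiated in $X$.
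Poisson summation and the band limit give exactly
\[
W=\text{const}-\tfrac12e^{-\pi^2/k}\operatorname{Re}(\Theta e^{-2\pi iX}),\qquad
\Theta=e^{\pi^2/k}\,\widehat{(\Psi_A^4+\Psi_B^4)}(2\pi).
\]
Equation~\eqref{Fb} shows that $\Theta=O(1)$.
Undoing the scaling, $F_0\,d\xi=\Gamma(m+\lambda)(vw)^{-1}k^{-3}\tilde f\,db^X_{n_0}$, which yields Eq.~\eqref{PNeq}.
By analyticity, each derivative of $F_0$ is uniformly bounded.
Interpolating between these bounds and the bound on $F_0$ gives the estimate $O(\cP)$.

\emph{The limit of $\Theta$.}
Put $T_k=e^{\pi q/2k}\hat\Psi/2\pi$.
These functions are bounded, tend to zero for $q<0$, and satisfy $(H(q)-\lambda)T_k=T_k^{*3}$ on the zone, with componentwise convolution.
Take two sequences with $(k,\theta)\to(0,\theta_\infty)$.
Let $\varepsilon_\pm(q)$ be the upper limits of the absolute differences of their band components.
Equation~\eqref{Fb} gives $\varepsilon_\pm\lesssim q^{3/2}$ for $q>0$, and Fatou's lemma gives
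\[
\varepsilon_+(q)\le\frac{1}{q^2}\int_0^q(q-q')\big[(6+Cq)\varepsilon_++C\varepsilon_-\big]dq',\qquad
\varepsilon_-(q)\le C\int_0^q(q-q')(\varepsilon_++\varepsilon_-)\,dq' .
\]
Since $24/35<1$, the functions $\varepsilon_\pm$ vanish near zero.
By Gronwall's inequality they vanish on $(0,\pi]$.

Thus $T_k$ converges to a continuous solution of
\begin{equation}\label{inner}
(H(q)-E_0)T=T^{*3},\qquad T(q)=\sqrt2c_0\mathbf e_+(q)+O(q^{3/2}),\qquad 0<q\le\pi,
\end{equation}
with $T=0$ elsewhere.
The same argument shows that this solution is unique.
By dominated convergence, $\Theta\to2\pi(T_A^{*4}+T_B^{*4})(2\pi)$.

\emph{Part (a).}
At $\theta=\pi/2$, write $T=(ie^{-iq/2}A,\,B)$ and $s=\sin(q/2)$.
Equation~\eqref{inner} becomes
\[
2JsA=B^{*3},\qquad 2\Delta_0A=2JsB+A^{*3}.
\]
By uniqueness, $A$ and $B$ are real.
Near zero, $B>0$ and $A/(qB)\to J/(2\Delta_0)\le1/2$.

Suppose that $B>0$ and $A(q')\le0.6\,q'B(q')$ for $q'<q$.
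Then $A>0$ on $(0,q]$.
The arithmetic--geometric mean inequality gives $A^{*3}\le(q/5)^3B^{*3}=2Js(q/5)^3A$ at $q$.
Since $\Delta_0\ge J$, it follows that $B(q)>0$ and
\[
\frac{A}{qB}\le\frac{s/q}{1-(q/5)^3}<0.57 .
\]
For the last step, the ratio is at most $0.5/0.936$ when $q\le2$, and at most $0.421/0.75$ when $2\le q\le\pi$.
By continuity, $0<A\le0.6\,qB$ on all of $(0,\pi]$.
Therefore
\[
\lim\Theta=2\pi(B^{*4}-A^{*4})(2\pi)\ge2\pi\big[1-(0.3\pi)^4\big]B^{*4}(2\pi)>0 .
\]

\emph{Part (b).}
At $\theta=\pi$, use instead $\mathbf e_\pm=(e^{i\varphi/2},\pm e^{-i\varphi/2})/\sqrt2$ with $\varphi=\arg D$.
Uniqueness of the fixed point gives $\Psi_A(x)=\Psi_B(-x)$, so $T_A=\overline{T_B}$.
With $U=T_B^{*3}$, Eq.~\eqref{inner} reads
\[
2vw(1-\cos q)\,T_B=2E_0\operatorname{Re}U+w(1-e^{iq})\bar U .
\]
Suppose that $T_B\ne0$ and $|\arg T_B|\le\pi/12$ on $(0,q)$, as is true for small $q$.
Then $0<|U(q)|\le\sqrt2\operatorname{Re}U(q)$.
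For $\delta\ge3J/4$ we have $w/E_0\le1/6$.
Hence $\operatorname{Re}T_B(q)>0$ and $|\sin\arg T_B(q)|\le\sqrt2/6<\sin(\pi/12)$.
The assumption therefore persists up to $q=\pi$, and $\lim\Theta=4\pi\operatorname{Re}T_B^{*4}(2\pi)>0$. \qed

\section{Proof of Lemma~\ref{walls}}\label{appC}

\emph{Extension to the infinite lattice.}
For small $y$, the lattice equation on $n>n_1$ has a unique small decaying solution with $\phi_{n_1}=y$.
It is obtained by contraction with the Dirichlet Green function of $\nu-\nabla^2$, and it is analytic in $(y,\ln k,\theta)$.
The first iteration gives
\begin{equation}\label{tail}
\phi_n=ye^{-k(n-n_1)}(1+O(y^2)),\qquad \phi_{n_1+1}=e^{-k}y+k\big(\tfrac14+o(1)\big)y^3 .
\end{equation}
Applying the first formula from a large fixed distance on either side of the soliton proves Eq.~\eqref{tails}.

Extend the given state by zero for $n\le0$, and by this tail for $n>n_1$.
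By Eq.~\eqref{conv}, both flanks decay exponentially, so the extension approaches $R$ in $\|\cdot\|_1$.
It is therefore the solution of Eq.~\eqref{pin} for some $\sigma=o(1)$, and it has $F=0$.
If $n_1=L$, this also gives $k=(1+o(1))\kappa g$.

\emph{Response to the sources.}
For a general solution of Eq.~\eqref{pin}, put $y_1=\phi_{n_1}$, $y_2=\phi_0$ and $N=\|u\|^2$.
Then
\begin{align}
y_i&=p_i+\tfrac12\sigma_i+o(|\sigma|),\label{y}\\
F&=F_0-\sigma_1\partial_\xi p_1-\sigma_2\partial_\xi p_2+o(|\sigma|^2),\label{F}\\
\kappa N/k&=M_0+\textstyle\sum_iO(x_ip_i)\,\sigma_i+O(|\sigma|^2),\label{N}
\end{align}
where $M_0=1+o(1)$ and $\partial_\xi M_0=O(\cP)$.

Equation~\eqref{y} holds because the free Green function $ke^{-k|n|}/(2\sinh k)$, centered at a distant source, solves the linearized pinned problem up to $o(1)$.
The linearized operator is symmetric, so $\partial_{\sigma_i}F=-\partial_\xi y_i$, which gives Eq.~\eqref{F}.
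For Eq.~\eqref{N}, use $\lambda$, the pin value $b_{n_0}$ and the unscaled sources $\tilde\sigma_i$ as variables.
Pairing $\cL\partial_\lambda u=u+\partial_\lambda\tilde f\,\delta_{\rm pin}$ with the other derivatives of $u$ gives
\[
\partial N/\partial b_{n_0}=-2\partial_\lambda\tilde f,\qquad
\partial N/\partial\tilde\sigma_1=2\partial_\lambda b_{n_1},\qquad
\partial N/\partial\tilde\sigma_2=2\partial_\lambda b_0 .
\]
Lemma~\ref{PN} and Eq.~\eqref{tails} bound the right sides at $\sigma=0$.

Put $\ell=\ln k$, and note that $\partial_\ell x_i=x_i$.
The $o(1)$ coefficients in Eqs.~\eqref{tails} and \eqref{tail}--\eqref{N} are analytic and bounded on fixed complex neighborhoods.
By Vitali's theorem, their derivatives in $(\xi,\ell,\theta)$ are also $o(1)$.
We may therefore differentiate these expansions.

\emph{Boundary conditions and normalization.}
At the left end $y_2=0$, so $\sigma_2=-2p_2+o(|\sigma|)$.
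If $n_1=L$, the unscaled source at the right end is $-wa_{L+1}$, evaluated on the tail.
Equation~\eqref{tail} then gives
\begin{equation}\label{right}
\sigma_1=\zeta y_1-\big(\tfrac14+o(1)\big)y_1^3,\qquad \zeta=\frac{w/v-e^{-k}}{k}.
\end{equation}
Subtracting the mass of the tail gives the normalization $\kappa g/k=\kappa N/k-(\frac18+o(1))y_1^2$.

Suppose for now that $n_1=L$, $\zeta\le o(1)$ and $x:=\min(x_1,x_2)=O(1/k)$.
Define the reflection coefficient $r=-\zeta/(2-\zeta)\in[-o(1),1]$.
By Eq.~\eqref{y}, Eq.~\eqref{right} becomes
\begin{equation}\label{refl}
\sigma_1=-2r\,[p_1+o(|\sigma|)]-(1-r)\big(\tfrac14+o(1)\big)y_1^3 .
\end{equation}
In particular $\sigma=O(p)$, where $p=\max(p_1,p_2)$.

Vary the three conditions at fixed $\theta$ and $g$, using $\dot\zeta=(e^{-k}-\zeta)\dot\ell$.
With $\Xi=|\dot\sigma|+|\sigma|(|\dot\xi|+|\dot\ell|)$, the result is
\begin{equation}\label{var}
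\begin{aligned}
\dot\sigma_2&=-2\dot p_2+o(\Xi),\\
\dot\sigma_1&=-2r[\dot p_1+o(\Xi)]+(1+r+o(1))y_1\dot\ell-(1-r)\big(\tfrac34+o(1)\big)y_1^2\dot y_1,\\
\dot\ell&=\big(\tfrac14+o(1)\big)y_1\dot y_1+O\Big(\textstyle\sum_ix_ip_i(|\dot\sigma_i|+|\sigma_i\dot\xi|)+|\sigma|\Xi+\cP|\dot\xi|\Big).
\end{aligned}
\end{equation}
Here $\dot p_{1,2}=p_{1,2}[\pm\dot\xi-x_{1,2}\dot\ell+o(|\dot\xi|+|\dot\ell|)]$.
Since $x_ip_i\lesssim xp\to0$, the matrix of this system for $(\dot\sigma,\dot\ell)$ is the identity up to $o(1)$, and so it is invertible.
For $\dot\xi=1$ we get $\dot\sigma=O(p)$ and $\dot\ell=O(xp^2+\cP)$.
Equation~\eqref{F} then gives $S=\partial_\xi F_0+O(p^2+\cP^2)$.
This proves (c), where $\zeta\to-\infty$.

\emph{Part (a).}
The hypothesis makes $\cP=o(p^2)$ for small $\eta'$.
Whether or not $n_1=L$, the equation at $n_1$ gives
\[
\sigma_1=(1+o(1))y_1-(1+o(1))(\phi_{n_1-1}-\phi_{n_1})/k .
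\]
The last difference is nonnegative and $y_1>0$.
Together with Eq.~\eqref{y}, this gives $|\sigma_1|\le2p_1+o(p)$.

If $n_1<L$, then $n_1$ is a local minimum, and the difference is $O(k^2y_1)$ by Eq.~\eqref{conv}.
Hence $\sigma_1=2p_1+o(p)$, and $F=-(2+o(1))(p_1^2+p_2^2)$.
This contradicts $F=0$, so $n_1=L$.

Similarly, $p_1=o(p_2)$ would give $F=-(2+o(1))p_2^2\ne0$.
Hence $p_2\lesssim p_1$ and $Z\lesssim p_1^2$.
Since $F_0=O(kZ)$, the balance $F=0$ reads
\begin{equation}\label{bal}
p_1\sigma_1=-2p_2^2+o(Z).
\end{equation}
Thus either $\sigma_1\le0$, or $\sigma_1=o(p_1)$ and $y_1=(1+o(1))p_1$.
In both cases Eq.~\eqref{right} gives $\zeta\le o(1)$, so Eqs.~\eqref{refl} and \eqref{var} apply.

Equations~\eqref{refl} and \eqref{bal} give $\sigma_1=O(Z/p_1)$, $\sigma=O(\sqrt Z)$ and
\begin{equation}\label{bal2}
p_2^2=rp_1^2+\tfrac18p_1^4+o(Z).
\end{equation}
If $\theta_\infty>\pi/2$, then $r\to1$, and hence $p_1\asymp p_2$.

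Now take $\dot\xi=1$.
The bound $\dot\ell=O(x_1p_1^2)$ gives $\dot p_1=(1+o(1))p_1$ and $\dot p_2=-p_2+o(\sqrt Z)$.
Since $rp_1^2=O(Z)$, the second line of Eq.~\eqref{var} gives $\dot\sigma_1=O(Z/p_1+p_1|\dot\ell|)=O(\sqrt Z)$.
Insert these bounds in the first, third and second lines, in that order:
\[
\dot\sigma_2=2p_2+o(\sqrt Z),\qquad
\dot\ell=\tfrac14p_1^2+o(\sqrt Z),\qquad
p_1\dot\sigma_1=-2rp_1^2-\tfrac12p_1^4+o(Z).
\]
By Eq.~\eqref{bal2}, the last quantity equals $-2p_2^2-\frac14p_1^4+o(Z)$.
Differentiating Eq.~\eqref{F} and using $\cP\dot\ell=o(Z)$, we obtain
\[
S=\partial_\xi F_0-p_1(\dot\sigma_1+\sigma_1)+p_2(\dot\sigma_2-\sigma_2)+o(Z)
=\partial_\xi F_0+8p_2^2+\tfrac14p_1^4+o(Z).
\]

\emph{Part (b).}
Here $r\to0$, and $p_2$ and $\sigma$ are $o(p_1)$.
Take $\dot\xi=0$ and $\dot\theta=k$.
Then $\dot\zeta$ acquires the extra term $\partial_\theta(w/v)=-2\delta/J+o(1)$.
The other coefficients are analytic in $\theta$, so they vary by $O(k)$ times their bounds.
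Since $x_1=O(1/k)$, the modified system~\eqref{var} gives
\[
\dot\ell=O(k),\qquad \dot p_i,\ \dot\sigma_i=O(p_1),\qquad \dot\sigma_1=-(2\delta/J+o(1))p_1 .
\]
Equation~\eqref{F} then gives $kF_\theta=-p_1\dot\sigma_1+o(p_1^2)$, as claimed.
The two values of $\dot\ell$ found above give the bounds on the derivatives of $\ln k$.

\emph{Regularity and index.}
Extend a null variation of the finite chain by the linearized tail.
It is then tangent to the solutions of Eq.~\eqref{pin}, obeys Eq.~\eqref{var}, and has $0=\dot F=S\dot\xi$.
If $S\ne0$, it must vanish, so the state is regular.

Conversely, the variation with $\dot\xi=1$ restricts to a vector $h\perp u$ on the chain, with $\cL h=\dot\lambda u+f_1\delta_{\rm pin}$.
The value $\langle h,\cL h\rangle=f_1h_{\rm pin}$ has the sign of $S$, and $f_1=o(h_{\rm pin})$.
The negative spectral subspace of $H-u^2-\lambda$ has dimension $L$ and is orthogonal to $u$.
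On it $\cL\le-E_*$.
If $S<0$, then for $h'$ in this subspace and real $t$,
\[
\langle h'+th,\cL(h'+th)\rangle\le-E_*\|h'\|^2+2|tf_1|\,\|h'\|-t^2|f_1h_{\rm pin}| .
\]
The right side is negative definite, so the index is at least $L+1$. \qed

\end{document}
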